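\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{An elementary proof of the Ramsey bound for $4$-uniform tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$k$-uniform tight cycle} $C_m^{(k)}$ has vertex set $\mathbb{Z}_m$, and its edges are the intervals of length~$k$. Lo and Pfenninger showed that the Ramsey number of $C_{4n}^{(4)}$ is $(5+o(1))n$, and Pfenninger later showed that the Ramsey number of $C_{kn}^{(k)}$ is $(k+1+o(1))n$ for every~$k$. We give a short proof of both results. A single exchange argument finds a large monochromatic tightly connected fractional matching, and we turn this into a cycle without any regularity lemma.
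\end{abstract}

\section{Introduction}

For a $k$-graph $F$, the \emph{Ramsey number} $r(F)$ is the least $N$ for which every red-blue colouring of the edges of $K_N^{(k)}$ has a monochromatic copy of~$F$. For cycles in graphs these numbers are known exactly \cite{BE,FS,Rosta}; for instance, $r(C_{2n})=3n-1$ when $n\ge3$.

A \emph{tight path} in a $k$-graph is a sequence of distinct vertices in which any $k$ consecutive ones form an edge, and a \emph{tight cycle} is a cyclic sequence with the same property. We write $P_m^{(k)}$ and $C_m^{(k)}$ for the tight path and the tight cycle on $m$ vertices. Haxell, {\L}uczak, Peng, R\"odl, Ruci\'nski and Skokan~\cite{HLPRRS} proved that $r(C_{3n}^{(3)})=(4+o(1))n$. Lo and Pfenninger~\cite{LP} proved that $r(C_{4n}^{(4)})=(5+o(1))n$, using an auxiliary graph called the blueprint and a long case analysis.

Pfenninger~\cite{P} extended this to all uniformities, and his proof is the simplest earlier one that we know. It starts from a small matching given by the Kruskal--Katona theorem and enlarges it repeatedly, passing to a blow-up after each round. The enlargement rests on a structural lemma from~\cite{LP24}, which is proved with plane triangulations and the argument that Hex cannot end in a draw. Both \cite{LP} and~\cite{P} obtain the cycle from strong hypergraph regularity, in the form of the regular slices of Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM}.

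We give a proof that needs none of these tools. The case $k=4$ of the following statement is the main theorem of~\cite{LP}.

\begin{thm}[\cite{LP,P}]\label{thm:main}
Let $k\ge2$ and $\eps>0$. Then $r(C_{kn}^{(k)})\le(k+1+\eps)n$ for all sufficiently large~$n$.
\end{thm}

The constant $k+1$ is best possible, by a well-known colouring. Take $(k+1)n-2$ vertices, mark $n-1$ of them, and make an edge red exactly when it has a marked vertex. Neither colour has $n$ disjoint edges, so there is no monochromatic $C_{kn}^{(k)}$ or $P_{kn}^{(k)}$. As tight cycles contain tight paths, this also gives the following.

\begin{cor}[\cite{LP,P}]
For every $k\ge2$ we have $r(P_n^{(k)})=(1+1/k+o(1))n$.
\end{cor}

Apart from a basic fact about vertices of polytopes, the only result we quote is the theorem of Erd\H{o}s~\cite{Erdos} that dense hypergraphs contain complete partite subgraphs.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

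As in {\L}uczak's connected matching method~\cite{Luczak}, the main task is to find a monochromatic tight component with a fractional matching of weight about $N/(k+1)$ in an almost complete $2$-edge-coloured $k$-graph on $N$ vertices.

Take a heaviest fractional matching $\varphi$ over all monochromatic tight components, say in a red component~$R$, and suppose that it is too light. Let $Z$ be the set of unsaturated vertices. By optimality, each edge $e$ used by $\varphi$ has a vertex $x$ such that $(e\cup Z)\setminus\{x\}$ spans no edge of~$R$. Exchanging $x$ for a vertex of $Z$ therefore makes $e$ blue, and a parity argument puts all these blue edges in one component~$B$. There is enough spare capacity in $Z$ to move the whole of $\varphi$ to $B$ \emph{without losing any weight}. So the new fractional matching is optimal too, and the same observation applies to it. This gives an immediate contradiction, and no iteration is needed.

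To obtain cycles, we delete a few edges so that what remains falls into boundedly many robustly connected pieces. After a few more deletions, a fractional matching in a piece can be replaced by disjoint complete $k$-partite $k$-graphs of large constant size. We join these up greedily.

Several ingredients have earlier sources. Passing from a red matching to a blue one by exchanging one vertex in each edge is the strategy of \cite{LP,P}, and Proposition~\ref{prop:pivot} is an infinitesimal form of an observation in \cite[Section~5.2]{LP}. Lemma~\ref{lem:sides} is a variant of \cite[Lemma~3.6]{LP24}. We contract closed walks as is done there, but replace the planar argument by a count modulo~$2$, in the spirit of Tim\'ar~\cite{Timar}. The use of complete partite subgraphs in place of regularity has been developed by Lang~\cite{Lang} and by Lang and Sanhueza-Matamala~\cite{LS}. Splitting along small cuts is familiar for dense graphs (see, for example,~\cite{KLOS}), and improving a tiling by passing to smaller tiles is an idea of Koml\'os~\cite{Komlos}. Our contributions are the lossless exchange in Section~\ref{sec:matching} and the direct reduction in Section~\ref{sec:cycles}.

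\subsection{Organisation of the Paper}

Section~\ref{sec:prelim} fixes notation and collects two facts about almost complete $k$-graphs. Section~\ref{sec:sides} contains the parity argument and Section~\ref{sec:matching} the exchange argument. Section~\ref{sec:cycles} relates fractional matchings to tight cycles, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge2$, and $a\ll b$ means that $a$ is positive and sufficiently small in terms of~$b$. We write $S+z$ for $S\cup\{z\}$ and $S-x$ for $S\setminus\{x\}$. A $k$-graph $H$ is identified with its set of edges, and $H[Z]$ is the subgraph induced by~$Z$.

Two edges are \emph{adjacent} if they share at least $k-1$ vertices; in particular, each edge is adjacent to itself. A \emph{walk} is a sequence of edges in which each step goes to an adjacent edge. The \emph{tight components} of $H$ are the classes of edges under the relation of being joined by a walk. If $H$ is $2$-edge-coloured, its \emph{red} and \emph{blue tight components} are the tight components of its red and blue subgraphs.

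A \emph{fractional matching} in $H$ is a function $\varphi\colon H\to[0,1]$ such that the \emph{load} $\varphi(v)=\sum_{e\ni v}\varphi(e)$ of every vertex is at most~$1$. A vertex of load less than $1$ is \emph{unsaturated}. The \emph{weight} of $\varphi$ is $\sum_e\varphi(e)$. The largest possible weight is denoted by $\nu^*(H)$, and a fractional matching attaining it is \emph{maximum}.

\begin{defn}
A $k$-graph $H$ on $N$ vertices is \emph{$\eps$-complete} if it has an edge and, whenever $x\in e\in H$, we have $e-x+z\in H$ for all but at most $\eps N$ vertices~$z$.
\end{defn}

The next two propositions are versions of statements in \cite{LP23} and \cite{LP24}, respectively.

\begin{prop}\label{prop:clean}
Let $1/N\ll\alpha\ll\eps,1/k<1$. Every $k$-graph on $N$ vertices with at most $\alpha N^k$ non-edges has an $\eps$-complete spanning subgraph.
\end{prop}

\begin{proof}
Let $\theta=\eps/2^k$. Call a $k$-set \emph{bad} if it is a non-edge. For $j=k-1,\dots,0$ in turn, call a $j$-set \emph{bad} if it lies in more than $\theta N$ bad $(j+1)$-sets. The numbers $b_j$ of bad $j$-sets satisfy $\theta Nb_j\le kb_{j+1}$. Hence $b_0\le(k/\theta)^k\alpha<1$, and the empty set is not bad.

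Call a set \emph{good} if it has no bad subset. If $S$ is good and $|S|<k$, then $S+z$ is a good set of size $|S|+1$ for all but at most $k+2^{k-1}\theta N\le\eps N$ vertices~$z$. So good $k$-sets exist, and they form the required subgraph.
\end{proof}

\begin{prop}\label{prop:walk}
Let $H$ be an $\eps$-complete $k$-graph on $N$ vertices, and let $Z$ be a set of more than $2\eps N$ vertices. Then $H[Z]$ has an edge, and any $e,f\in H$ are joined by a walk with at most $2k$ steps in $H[e\cup f\cup Z]$.
\end{prop}

\begin{proof}
For the first claim, take any edge and replace its vertices outside $Z$, one at a time, by vertices of~$Z$. For the second, if $e\ne f$, pick $x\in e\setminus f$ and $y\in f\setminus e$, and then $z\in Z$ such that $e-x+z$ and $f-y+z$ are both edges. These two edges have a larger intersection than $e$ and~$f$, so after at most $k$ such rounds the two ends meet.
\end{proof}

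\section{Separating two monochromatic tight components}\label{sec:sides}

The one structural fact we need is that the adjacencies between a given red component and a given blue component form a cut.

\begin{lem}\label{lem:sides}
Let $0<\eps<1/(4k+1)$. Let $R$ be a red and $B$ a blue tight component of a $2$-edge-coloured $\eps$-complete $k$-graph~$H$. Then there is a map $p\colon H\to\mathbb{Z}_2$ such that adjacent edges have different values exactly when one is in $R$ and the other is in~$B$.
\end{lem}

\begin{proof}
For adjacent edges $e$ and $f$, define $c(e,f)\in\mathbb{Z}_2$ to be $1$ if one is in $R$ and the other is in~$B$, and $0$ otherwise. If $e,f,g$ are pairwise adjacent, then
\begin{equation}\label{eq:triangle}
c(e,f)+c(f,g)+c(g,e)=0.
\end{equation}
Indeed, if $e\in R$ and $f\in B$, say, then $g$ lies in $R$ or in $B$ according to its colour, and exactly two terms are non-zero.

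We claim that $c$ sums to zero along every closed walk $e_1,\dots,e_m,e_1$ with $m\le4k+1$. Take indices modulo~$m$, let $K=\bigcap_ie_i$, and use downward induction on~$|K|$. If $|K|=k$, the walk is constant and the claim holds. Otherwise, choose $(k-1)$-sets $S_i$ with $K\subseteq S_i\subseteq e_i\cap e_{i+1}$. As $m\eps<1$, there is a vertex $z$ such that every $f_i=S_i+z$ is an edge; note that $z\notin K$. The edges $e_i,e_{i+1},f_i$ are pairwise adjacent because they contain~$S_i$. The edges $e_i,f_{i-1},f_i$ are pairwise adjacent because they lie in $e_i+z$. Adding \eqref{eq:triangle} over these $2m$ triples, the terms $c(e_i,f_i)$ and $c(e_{i+1},f_i)$ each occur twice, and we obtain
\[
\sum_ic(e_i,e_{i+1})=\sum_ic(f_{i-1},f_i).
\]
Every $f_i$ contains $K+z$, so the right-hand side is zero by induction. This proves the claim.

Fix an edge~$e_0$. For each $e\in H$, use Proposition~\ref{prop:walk} to choose a walk from $e_0$ to $e$ with at most $2k$ steps, and let $p(e)$ be the sum of $c$ along it. If $e$ and $f$ are adjacent, their two walks and the step from $e$ to $f$ form a closed walk with at most $4k+1$ steps. So $p(e)+p(f)=c(e,f)$.
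\end{proof}

\section{Finding monochromatic tightly connected fractional matchings}\label{sec:matching}

The following lemma is the core of the proof.

\begin{lem}\label{lem:matching}
Let $0<\eps<1/(4k+1)$. Every $2$-edge-coloured $\eps$-complete $k$-graph $H$ on $N$ vertices has a monochromatic tight component $F$ with $\nu^*(F)\ge(1-\eps)N/(k+1)$.
\end{lem}

We use the optimality of a fractional matching only through the next observation.

\begin{prop}\label{prop:pivot}
Let $\varphi$ be a maximum fractional matching in a $k$-graph~$F$, let $Z$ be the set of unsaturated vertices, and let $e$ be an edge with $\varphi(e)>0$. Then there is $x\in e\setminus Z$ such that $(e\cup Z)-x$ contains no edge of~$F$.
\end{prop}

\begin{proof}
Let $S=e\setminus Z$, and suppose that for each $x\in S$ some edge $e_x\in F$ lies in $(e\cup Z)-x$. Add $\lambda$ to the weight of $e_x$ for each $x\in S$ in turn, and add $(1-|S|)\lambda$ to the weight of~$e$. A vertex of $S$ lies in $e_x$ for at most $|S|-1$ choices of~$x$, so its load does not increase. Every other vertex whose load changes is in~$Z$. For small $\lambda>0$ we therefore get a fractional matching whose weight is larger by~$\lambda$, a contradiction.
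\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Choose a monochromatic tight component $R$, say red, for which $\nu=\nu^*(R)$ is as large as possible, and suppose that $(k+1)\nu<(1-\eps)N$. Let $\varphi$ be a maximum fractional matching in~$R$ and let $Z$ be its set of unsaturated vertices. Write $s(z)=1-\varphi(z)$, and $s(U)=\sum_{z\in U}s(z)$ for $U\subseteq Z$. Then
\[
|Z|\ge s(Z)=N-k\nu>N/(k+1)>2\eps N.
\]
By Proposition~\ref{prop:walk}, we may fix an edge $g\in H[Z]$.

For each edge $e$ with $\varphi(e)>0$, let $x_e\in e\setminus Z$ be the vertex given by Proposition~\ref{prop:pivot}, and let $Z_e=\{z\in Z\colon e-x_e+z\in H\}$. Since $H$ is $\eps$-complete,
\begin{equation}\label{eq:slack}
s(Z_e)\ge N-k\nu-\eps N>\nu.
\end{equation}
Call the edges $e-x_e+z$ with $z\in Z_e$ the \emph{shifts} of~$e$. By Proposition~\ref{prop:walk}, each shift of $e$ is joined to $g$ by a walk inside $(e\cup Z)-x_e$, and this walk avoids~$R$. In particular, a shift of $e$ is adjacent to $e$ but is not in~$R$, so it is blue.

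Let $B$ be the blue tight component containing some fixed shift. Take $p$ from Lemma~\ref{lem:sides}, adding a constant so that $p(g)=0$. Note that $p$ is constant along any walk that avoids $R$ or avoids~$B$. So $p=0$ on all shifts, and $p$ is constant on~$R$. As some edge of $R$ is adjacent to a shift in~$B$, this constant is~$1$. It follows that
\begin{equation}\label{eq:inB}
\text{every edge $h$ with $p(h)=0$ that is adjacent to an edge of $R$ lies in $B$.}
\end{equation}
In particular, all shifts lie in~$B$.

Define a weighting $\psi$ of $B$ by sharing out the weight of each edge $e$ among its shifts, with $e-x_e+z$ receiving $\varphi(e)s(z)/s(Z_e)$. Outside $Z$ no load increases, and the load of each $x_e$ strictly decreases. By~\eqref{eq:slack}, the load of a vertex $z\in Z$ increases by
\[
s(z)\sum_{e\colon z\in Z_e}\frac{\varphi(e)}{s(Z_e)}<s(z).
\]
Thus $\psi$ is a fractional matching in $B$ whose set $Z'$ of unsaturated vertices contains $Z$ and every~$x_e$. Its weight is~$\nu$, so it is maximum in $B$ by the choice of~$R$.

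Let $f$ be a shift of an edge~$e$. Then $\psi(f)>0$, so Proposition~\ref{prop:pivot} gives $y\in f\setminus Z'$ such that $(f\cup Z')-y$ contains no edge of~$B$. We have $y\in e\setminus Z$ and $e\cup Z\subseteq f\cup Z'$, so $(e\cup Z)-y$ contains no edge of~$B$. Choose $z\in Z$ such that $h=e-y+z$ is an edge. By Proposition~\ref{prop:walk}, $h$ is joined to $g$ by a walk inside $(e\cup Z)-y$. This walk avoids~$B$, so $h\notin B$ and $p(h)=0$. Since $h$ is adjacent to $e\in R$, this contradicts~\eqref{eq:inB}.
\end{proof}

\section{From fractional matchings to tight cycles}\label{sec:cycles}

The next lemma takes the place of hypergraph regularity. It involves no colouring.

\begin{lem}\label{lem:reduction}
Let $1/N\ll\alpha,1/k<1$ and $n\ge\alpha N$. Let $G$ be a $k$-graph on $N$ vertices with no copy of $C_{kn}^{(k)}$. Then one can delete at most $\alpha N^k$ edges from $G$ so that every tight component $F$ of the remaining $k$-graph has $\nu^*(F)\le n+\alpha N$.
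\end{lem}

In this section, $G$ is a $k$-graph on a set $V$ of $N$ vertices, and $\Omega\subseteq V^k$ is the set of all orderings of edges of~$G$. When we speak of disjointness or of fractional matchings, a tuple stands for the set of its entries.

\subsection{Links}

A \emph{line in direction $i$} consists of the $N$ tuples in $V^k$ that have prescribed entries in all positions but the $i$th. There are $kN^{k-1}$ lines in total. Two sets of tuples are \emph{separated} if no line meets both. For $x,y\in\Omega$, an \emph{$(x,y)$-link} is a tight path in $G$ that begins with $x$, ends with $y$, and has a number of vertices divisible by~$k$.

\begin{lem}\label{lem:links}
For every $\alpha\in(0,1)$ there are $L\ge2k$ and $\rho\in(0,\alpha/2)$, depending only on $\alpha$ and~$k$, such that the following holds for large~$N$. There are at most $L$ pairwise separated sets $T\subseteq\Omega$, together containing all but at most $\alpha N^k/2$ tuples of~$\Omega$, each with this property: if $x,y\in T$ are disjoint and $X$ is a set of at most $\rho N$ vertices, then some $(x,y)$-link has at most $L$ vertices and avoids $X\setminus(x\cup y)$.
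\end{lem}

\begin{proof}
Let $\delta=\alpha/(4k)$, $\beta=\delta^k/3$, $d=\lceil8/(\alpha\beta)\rceil$, $L=k(d+3)$ and $\rho=\beta/(2kd)$.

Begin with $\Omega$ as the only \emph{piece}. Whenever a piece has a partition $I\cup D\cup J$ with $I$ and $J$ separated, $|I|,|J|\ge\beta N^k$ and $|D|\le2N^k/d$, replace it by the two pieces $I$ and~$J$. This process stops with at most $1/\beta\le L$ pairwise separated pieces, having discarded at most $2N^k/(d\beta)\le\alpha N^k/4$ tuples. Next, as long as some line contains at least one but fewer than $\delta N$ of the remaining tuples, discard those. Each line is emptied at most once, so this costs at most $k\delta N^k=\alpha N^k/4$ tuples.

Let $P$ be a piece at the end of the first process, and let $T$ be what is left of $P$ after the second. Every line meeting $T$ contains at least $\delta N$ tuples of~$T$. Let $x,y,X$ be as in the statement. Write $a\to b$ if any $k$ consecutive terms of $a_1\dots a_kb_1\dots b_k$ form an edge, and let
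\[
A_0=\{a\in T\colon x\to a\},\qquad Y=\{b\in T\colon b\to y\}.
\]
By changing the entries of $x$ in the order $1,\dots,k$, and those of $y$ in the order $k,\dots,1$, always staying in~$T$, we see that $|A_0|,|Y|\ge(\delta N)^k=3\beta N^k$.

For $j=1,\dots,kd$, let $A_j$ be the set of tuples in $P$ whose line in direction $j$ (modulo~$k$) contains at least $2\rho N$ tuples of~$A_{j-1}$. Then $|A_{j-1}\setminus A_j|\le2\rho N^k$, so
\begin{equation}\label{eq:loss}
\sum_j|A_{j-1}\setminus A_j|\le\beta N^k
\qquad\text{and hence}\qquad
\sum_j|A_{j-1}\triangle A_j|\le(1+2\beta)N^k\le2N^k.
\end{equation}
So for some $\ell\in\{k,2k,\dots,dk\}$, the terms of the second sum with $\ell-k<j\le\ell$ add up to at most $2N^k/d$. Partition $P$ into the sets $I$, $D$ and $J$ of tuples lying in all, some but not all, and none of $A_{\ell-k+1},\dots,A_\ell$, respectively. Then $|D|\le2N^k/d\le\beta N^k$, and $|I|\ge|A_0|-\beta N^k\ge\beta N^k$ by~\eqref{eq:loss}. If a line in direction $j$ meets~$A_j$, then all its tuples in $P$ belong to~$A_j$. Every direction occurs in the range $\ell-k<j\le\ell$, so $I$ and $J$ are separated. Since $P$ was not split, $|J|<\beta N^k$, and therefore $|Y\cap I|\ge\beta N^k$.

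At most $2k\rho N^k<\beta N^k$ tuples meet $X\cup x\cup y$, so some $(v_{\ell+1},\dots,v_{\ell+k})\in Y\cap A_\ell$ avoids this set. For $j=\ell,\dots,1$ in turn, we have a tuple of $A_j$ with entries $v_{j+1},\dots,v_{j+k}$, where $v_i$ is in position $i$ modulo~$k$. Replace $v_{j+k}$ by a vertex $v_j$ so as to obtain a tuple of~$A_{j-1}$. There are at least $2\rho N$ choices, so we may take $v_j$ outside $X\cup x\cup y$ and different from the vertices chosen so far. At the end $(v_1,\dots,v_k)\in A_0$, so $x\,v_1\dots v_{\ell+k}\,y$ is a link with $\ell+3k\le L$ vertices, as required.
\end{proof}

\subsection{Blocks}

A \emph{$t$-block} is a product $U_1\times\dots\times U_k$ of $k$ disjoint sets of $t$ vertices, which we call its \emph{classes}. We use the theorem of Erd\H{o}s in its $k$-partite form.

\begin{thm}[Erd\H{o}s~\cite{Erdos}]\label{thm:erdos}
Let $1/t\ll\gamma,1/s,1/k$. Every set of at least $\gamma t^k$ tuples of a $t$-block contains an $s$-block.
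\end{thm}

\begin{lem}\label{lem:blocks}
Let $1/N\ll\gamma,1/t_0,1/k$ and $T\subseteq\Omega$. Then there are integers $t\ge t_0$ and $q\ge0$ such that $T$ contains $q$ vertex-disjoint $t$-blocks, and also a subset $T'$ with $|T\setminus T'|\le\gamma N^k$ and $\nu^*(T')\le qt+\gamma N$.
\end{lem}

\begin{proof}
Let $\theta=\gamma/(4k)$ and $d=\lceil2/(\theta\gamma)\rceil$, where we may assume $\gamma<1$. Choose integers $t_1,\dots,t_d$ with $1/N\ll1/t_d\ll\dots\ll1/t_1\ll1/t_0,\gamma,1/k$. Let $\mu(t)$ be $t$ times the largest number of vertex-disjoint $t$-blocks in~$T$. As $0\le\mu(t)\le N$ for all~$t$, some consecutive terms $s=t_{i-1}$ and $t=t_i$ satisfy
\begin{equation}\label{eq:stable}
\mu(s)\le\mu(t)+N/d.
\end{equation}
Fix $q=\mu(t)/t$ vertex-disjoint $t$-blocks in~$T$. Partition all but fewer than $t$ vertices into \emph{clusters} of size~$t$, so that the classes of these blocks are clusters. A \emph{box} is a product of $k$ distinct clusters, and it is \emph{dense} if it contains at least $\gamma t^k/2$ tuples of~$T$. Let $T'$ consist of the tuples of $T$ in dense boxes. At most $k^2tN^{k-1}$ tuples lie in no box, so $|T\setminus T'|\le\gamma N^k$.

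Consider the polytope of non-negative weightings of the dense boxes in which each cluster has load at most~$t$. Summing a maximum fractional matching of $T'$ over each box gives a point of total weight $\nu^*(T')$. So some vertex $w$ of the polytope has total weight at least $\nu^*(T')$. Being a vertex, $w$ has no more non-zero coordinates than there are clusters, that is, at most $N/t$.

Now greedily choose $\lfloor\theta w(C)/s\rfloor$ $s$-blocks in $T\cap C$ for each dense box~$C$, all of them vertex-disjoint. This is possible by Theorem~\ref{thm:erdos}: we never use more than $\theta t$ vertices of a cluster, so each dense box always has at least $(\gamma/2-k\theta)t^k=\gamma t^k/4$ tuples of $T$ on unused vertices. Afterwards, each of the $q$ original $t$-blocks still has room for $\lfloor(1-\theta)t/s\rfloor$ further $s$-blocks. We have rounded down at most $2N/t$ non-zero numbers, so
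\[
\mu(s)\ge\theta\nu^*(T')+(1-\theta)\mu(t)-2sN/t.
\]
With \eqref{eq:stable}, this gives $\theta(\nu^*(T')-\mu(t))\le N/d+2sN/t\le\theta\gamma N$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reduction}}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Take $L$, $\rho$ and the sets $T$ from Lemma~\ref{lem:links}. Apply Lemma~\ref{lem:blocks} to each $T$ with $\gamma=\alpha/(2L)$ and $t_0=\lceil L/\rho\rceil$, obtaining $t$, a subset $T'$ and vertex-disjoint $t$-blocks $Q_1,\dots,Q_q$ in~$T$.

Suppose that $qt>n+\rho N$ for some~$T$. Pick two disjoint tuples $x^j,y^j$ in each~$Q_j$. For $j=1,\dots,q$ in turn, choose a $(y^j,x^{j+1})$-link with at most $L$ vertices which, apart from its two end tuples, avoids all vertices chosen so far (here $x^{q+1}=x^1$). Lemma~\ref{lem:links} allows this, since at most $qL\le LN/t\le\rho N$ vertices are ever chosen. Each $x^jy^j$ is a tight path, so the links join up to a tight cycle. Its length is divisible by $k$ and is at most $\rho N\le kn$.

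We still have a tight cycle if we insert disjoint tuples of $Q_j$ on unused vertices between $x^j$ and~$y^j$. If the links use $u_j$ vertices of~$Q_j$, there is room for at least $t-u_j$ such tuples, and so for at least $qt-\rho N>n$ tuples in total. Inserting them one at a time, we reach a cycle of length exactly~$kn$, a contradiction. Hence every $T'$ satisfies $\nu^*(T')\le n+\rho N+\gamma N\le n+\alpha N$.

Delete every edge of $G$ that has an ordering lying in none of the sets~$T'$. At most $\alpha N^k/2+L\gamma N^k=\alpha N^k$ edges are deleted. If two remaining edges are adjacent, then each ordering of one shares a line with an ordering of the other, and these two orderings lie in the same~$T'$ because the sets are separated. So for each tight component $F$ of the remaining $k$-graph, a single set $T'$ contains an ordering of every edge of~$F$. Thus $\nu^*(F)\le\nu^*(T')\le n+\alpha N$.
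\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1$. Let $1/n\ll\alpha\ll\eta\ll\eps,1/k$ and $N=\lfloor(k+1+\eps)n\rfloor$. Suppose that some red-blue colouring of $K_N^{(k)}$ has no monochromatic $C_{kn}^{(k)}$. Apply Lemma~\ref{lem:reduction} to the red and to the blue subgraph. After at most $2\alpha N^k$ deletions, every monochromatic tight component $F$ has $\nu^*(F)\le n+\alpha N$. By Proposition~\ref{prop:clean}, what remains has an $\eta$-complete spanning subgraph~$H$. Deleting edges can only shrink or split tight components, so the same bound holds in~$H$. Lemma~\ref{lem:matching} now gives
\[
(1-\eta)\frac{N}{k+1}\le n+\alpha N,
\]
which is false since $\alpha,\eta\ll\eps,1/k$ and $n$ is large.
\end{proof}

\section{Concluding Remarks}

Section~\ref{sec:cycles} and Proposition~\ref{prop:clean} serve only to replace the regularity-based reduction \cite[Corollary~20]{LP23}. A reader who is willing to quote that result, as is done in~\cite{LP}, needs just Proposition~\ref{prop:walk} and Sections~\ref{sec:sides} and~\ref{sec:matching}. Indeed, the $(1-\eps,\eps)$-dense $k$-graphs appearing there are $\eps$-complete. The reduction also asks for all non-zero weights to be at least a constant~$\beta$. To arrange this, take a maximum fractional matching that is a vertex of the fractional matching polytope. It uses at most $N$ edges, so discarding the weights below $\beta$ costs at most~$\beta N$.

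Although we use no regularity lemma, the repeated growth of the block sizes in Lemma~\ref{lem:blocks} means that our lower bound on $n$ is still of tower type in~$1/\eps$.

Haxell, {\L}uczak, Peng, R\"odl, Ruci\'nski and Skokan~\cite{HLPRRS} conjectured that $r(C_{kn+i}^{(k)})=(1+o(1))(1+1/d)kn$ for $0\le i<k$, where $d=\gcd(k,i)$. Our argument covers only $i=0$. For other residues one must also rule out components such as complete $k$-partite $k$-graphs, in which all tight cycles have length divisible by~$k$, and Lemma~\ref{lem:matching} does not do this.

\end{document}
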